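\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
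\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}

\title{Perverse--Hodge symmetry for hyperholomorphic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The perverse--Hodge symmetry, conjectured by Shen and Yin and proven by Schnell, matches the bundle of $k$-forms on the total space of a Lagrangian fibration with a perverse sheaf on the base. For a hyper-K\"ahler total space, we extend this correspondence from exterior powers to all Schur functors of the cotangent bundle, with no condition on the singular fibers. For a compact irreducible total space, it extends to all hyperholomorphic bundles if and only if the total space is not projective. In the compact case we obtain a ``perverse = Hodge'' identity for each of these bundles. The proofs combine a generic vanishing theorem with deformation quantization.
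\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Perverse--Hodge symmetry}
Let $\pi\colon M\to B$ be a Lagrangian fibration of a holomorphic symplectic K\"ahler manifold of dimension $2n$, and set
\[
P_i={}^{\mathfrak p}\CH^i(R\pi_*\BQ_M[2n]).
\]
When $M$ is compact and irreducible, Shen and Yin \cite{SY1} proved the ``perverse = Hodge'' identity
\begin{equation}\label{PH}
h^{q-n}(B,P_{k-n})=h^q(M,\Omega^k_M).
\end{equation}
In \cite{SY2} they used the filtered $\mathcal D$-modules $(\CP_i,F_\bullet)$ underlying the $P_i$ to define the perverse--Hodge complexes
\[
\CG_{i,k}=\gr^F_{-k}\DR(\CP_{i-n})[n-i].
\]
They conjectured that these are symmetric in $i$ and $k$, and they verified this for smooth morphisms, for Hilbert schemes, and on global cohomology. The conjecture has since been settled.

\begin{thm}[Schnell \cite{Sch}]\label{thm:Schnell}
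We have $\CG_{i,k}\simeq\CG_{k,i}$ in the derived category of $\CO_B$-modules.
\end{thm}

Xin \cite{X} extended this to singular varieties admitting a symplectic resolution. Summing over $i$ and using Saito's formula, Theorem~\ref{thm:Schnell} becomes
\begin{equation}\label{summed}
R\pi_*\Omega^k_M[n]\simeq\gr^F\DR(\CP_{k-n}).
\end{equation}
The theorem can be recovered from \eqref{summed}; see Remark~\ref{rmk:symmetry}. Let $U\subset B$ be the locus of smooth fibers, and let $V=R^1\pi_*\BQ_M|_U$. Then \eqref{summed} says that the coherent complex $R\pi_*(\wedge^k\Omega^1_M)[n]$ is a degeneration of a perverse sheaf extending $\wedge^kV[n]$. The identity \eqref{PH} says that cohomology does not jump under this degeneration.

These results concern only the bundles $\Omega^k_M$, for which the decomposition theorem supplies the perverse sheaves. We show that the same phenomenon occurs for a much larger class of bundles.

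\subsection{Hyperholomorphic bundles}\label{sec:setup}
From now on, $M$ is a connected hyper-K\"ahler manifold of complex dimension $2n$, not necessarily compact or complete, with holomorphic symplectic form $\sigma$ and K\"ahler form $\omega$. The Lagrangian fibration $\pi\colon M\to B$ is proper and surjective with connected fibers, and $B$ is a complex manifold. We assume that $\pi$ is projective locally over $B$. This holds for Hitchin systems with nonsingular total space. By \cite{C}, it also holds when $M$ is \emph{compact irreducible}, that is, compact and simply connected with $H^0(M,\Omega^2_M)=\BC\sigma$.

The twistor family is described by a parallel isomorphism $\kappa\colon T^{0,1}_M\to T^{1,0}_M$. For $\zeta\in\BC$, the vectors $v+\zeta\kappa(v)$ are the $(0,1)$-vectors of a complex structure $I_\zeta$ in this family. Let $\iota$ be the even derivation of the algebra of forms which kills functions and $(0,1)$-forms and sends a $(1,0)$-form $\alpha$ to $\alpha\circ\kappa$. After rescaling $\sigma$, we have
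\begin{equation}\label{iota}
\iota\sigma=\omega,\qquad \iota\omega\in\BC\bar\sigma,\qquad \iota\bar\sigma=0.
\end{equation}

A Hermitian holomorphic vector bundle $E$ is \emph{hyperholomorphic} if the curvature of its Chern connection $\nabla$ has type $(1,1)$ for every $I_\zeta$. All tensor bundles are hyperholomorphic. If $M$ is compact, so is every stable bundle whose classes $c_1$ and $c_2$ remain Hodge along the twistor family \cite[Theorem~2.5]{V}. On $E$-valued $(0,q)$-forms, set
\[
\partial_\kappa=\sum_j\iota(e^j)\wedge\nabla_{e_j},
\]
where $e_j$ is a frame of $T^{1,0}_M$, $e^j$ is the dual frame, and $\nabla$ is coupled with the Levi-Civita connection. Then $\dbar+\zeta\partial_\kappa$ is the Dolbeault operator of $E$ for $I_\zeta$, so its square is zero.

Let $K=\BC((\hbar))$. We define two complexes of sheaves on $B$:
\[
\CR(E)=\left(\pi_*\CA_M^{0,\bullet}(E)[[\hbar]],\ \dbar+\hbar\partial_\kappa\right)[n],\qquad
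P(E)=\CR(E)\otimes_{\BC[[\hbar]]}K.
\]
Thus $\CR(E)$ has special fiber $R\pi_*E[n]$ and generic fiber $P(E)$.

The role of $\gr^F\CP_{k-n}$ is played by a Fourier--Mukai transform. Consider the projection
\[
p\colon N=M\times_BT^*B\longrightarrow T^*B.
\]
Let $(t,\xi)$ be local coordinates on $T^*B$, and let $\tau=\sum_j\xi_j\,\pi^*dt_j$ be the tautological $1$-form on $N$. The $(0,1)$-form $\theta=\iota\tau$ is $\dbar$-closed, so $\dbar+\theta$ defines a holomorphic line bundle $\CL$ on $N$. We set
\[
\Phi(E)=Rp_*(E\otimes\CL)[n].
\]

Finally, in the same coordinates, let $\CW=(\CO_{T^*B}[[\hbar]],\star)$ be the standard quantization:
\begin{equation}\label{star}
u\star v=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha u\cdot\partial_t^\alpha v.
\end{equation}
It contains the Rees algebra of $\mathcal D_B$, with $\xi_j=\hbar\partial_{t_j}$. For a right $\CW$-module $\CM$, we write $\DR(\CM)$ for the Koszul complex of $\xi_1,\dots,\xi_n$ acting on $\CM$, placed in degrees $[-n,0]$. It is exact away from the zero section, and we view it as a complex on $B$.

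\subsection{Main results}

\subsubsection{Perverse sheaves}
The Hamiltonian flows of local functions on $B$ act on each scheme-theoretic fiber $M_b$. We call $E$ \emph{homogeneous along the fibers} if, for every $b\in B$, these flows preserve the isomorphism class of $E|_{M_b}$. Tensor bundles have this property, since the flows act on a neighborhood of $M_b$.

\begin{thm}\label{thm:main}
Let $E$ be a hyperholomorphic bundle on $M$. Assume one of the following:
\begin{enumerate}[label={\rm(\alph*)}]
\item $E$ is homogeneous along the fibers;
\item $M$ is compact irreducible and not projective.
\end{enumerate}
Then $P(E)$ is a perverse sheaf on $B$, and $\Phi(E)$ is a Cohen--Macaulay sheaf of pure dimension $n$ on $T^*B$. Locally on $B$, there is a coherent $\CW$-module $\CM(E)$ without $\hbar$-torsion such that $\CM(E)/\hbar\simeq\Phi(E)$ and
\[
R\pi_*E[n]\simeq\DR\left(\CM(E)/\hbar\right),\qquad P(E)\simeq\DR\left(\CM(E)[\hbar^{-1}]\right).
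\]
\end{thm}

Case (b) places no further condition on $E$, and non-projectivity cannot be dropped. Every projective irreducible $M$ has a hyper-K\"ahler metric and a hyperholomorphic line bundle $L$ for which $P(L)$ is not constructible; see Proposition~\ref{prop:sharp}.

\subsubsection{Tensor bundles}
Next, we identify the perverse sheaves of Theorem~\ref{thm:main} over the smooth locus and compare them with the decomposition theorem. Let $S_\lambda$ be the Schur functor of a partition $\lambda$, and write $V_K=V\otimes K$.

\begin{thm}\label{thm:tensor}\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item For every $\lambda$, the complex $P(S_\lambda\Omega^1_M)$ is a perverse sheaf on $B$ extending $S_\lambda V_K[n]$.
\item We have $P(\Omega^k_M)\simeq P_{k-n}\otimes K$. Near the zero section of $T^*B$, the sheaf $\Phi(\Omega^k_M)$ is the one associated with $\Omega^n_B\otimes\gr^F\CP_{k-n}$.
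\end{enumerate}
\end{thm}

By (2), Theorem~\ref{thm:main} specializes to \eqref{summed} for $E=\Omega^k_M$. The second statement in (2) is a variant of a conjecture of Maulik, Shen, and Yin \cite{MSY1} and of the main theorem of \cite{Sch}. We prove it in the form needed for (1).

\subsubsection{Global cohomology}
Lastly, we obtain the extension of \eqref{PH}.

\begin{thm}\label{thm:global}
If $M$ is compact and $E$ is hyperholomorphic, then
\[
H^{q-n}(B,P(E))\simeq H^q(M,E)\otimes K.
\]
In particular, for every $\lambda$, the perverse extension $P(S_\lambda\Omega^1_M)$ of $S_\lambda V_K[n]$ satisfies
\[
h^{q-n}\left(B,P(S_\lambda\Omega^1_M)\right)=h^q(M,S_\lambda\Omega^1_M).
\]
\end{thm}

Pure Hodge modules cannot serve here. In Section~\ref{sec:example} we give an elliptic $K3$ surface for which no semisimple extension of $\Sym^2V[1]$ has the required cohomology.

The expectation that hyperholomorphic bundles are mirror to Lagrangian branes goes back to Kapustin and Witten \cite{KW}. That Fourier--Mukai transforms exchange commutative and noncommutative deformations was shown, to first order, by Toda \cite{T}. The operator $\partial_\kappa$ and its Hodge theory are due to Verbitsky \cite{V}. Our support estimate adapts an argument of Arinkin \cite{A}, see also \cite{AF}, and constructibility comes from a theorem of Kashiwara and Schapira \cite{KS}. Deformation quantization is applied to Lagrangian fibrations for a different purpose in \cite{MSY2}.

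\section{Generic vanishing}

In this section $E$ is any holomorphic vector bundle on $M$. We prove the following.

\begin{thm}\label{thm:GV}
If condition {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:main} holds, then $\Phi(E)$ is a Cohen--Macaulay sheaf of pure dimension $n$.
\end{thm}

\subsection{Matsushita's theorem}\label{sec:Mat}
We use the following results of Matsushita \cite{Ma1,Ma2}; see \cite{Sch} for the K\"ahler case. The map $\pi$ is flat, and all the sheaves $R^j\pi_*\CO_M$ are locally free. Contracting $\omega$ with Hamiltonian vector fields gives an isomorphism
\[
\Omega^1_B\xrightarrow{\ \simeq\ }R^1\pi_*\CO_M,\qquad\alpha\longmapsto[\iota(\pi^*\alpha)].
\]
By base change, $H^0(M_b,\CO)=\BC$ and $H^1(M_b,\CO)\simeq T_b^*B$ for every $b$. Hence the homomorphism
\begin{equation}\label{exp}
T^*_bB\longrightarrow\Pic^0(M_b),\qquad\xi\longmapsto\CL_\xi=\CL|_{p^{-1}(\xi)},
\end{equation}
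is surjective.

\begin{lem}\label{lem:exact}
The form $\sigma$ is exact locally over $B$.
\end{lem}

\begin{proof}
The section of $R^2\pi_*\CO_M$ defined by $\bar\sigma$ vanishes over $U$, hence everywhere. Over a neighborhood of a point $b$ we can therefore write $\bar\sigma=\dbar\gamma$, and $\bar\sigma-d\gamma$ is a closed $(1,1)$-form. So the class of $\bar\sigma$ in the mixed Hodge structure $H^2(M_b,\BC)$ lies in $F^1\cap\overline{F^2}$. This intersection is zero, because the weights are at most $2$. Since $\pi$ is proper, the class vanishes over a neighborhood of $b$.
\end{proof}

\subsection{Automorphisms of a fiber}
Let $G_b$ be the identity component of the group of automorphisms of $M_b$ preserving the isomorphism class of $E|_{M_b}$. It is an algebraic group, hence an extension of an abelian variety by an affine group. We write $a(b)$ for the dimension of this abelian variety.

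We recall some structure theory; see \cite{Br}. An algebraic group $G$ has a smallest normal subgroup with affine quotient, its \emph{anti-affine part}. This subgroup is connected and commutative, and it has no nonconstant regular functions. In particular, it acts trivially in every finite-dimensional algebraic representation. A surjection of algebraic groups induces a surjection of anti-affine parts.

\begin{prop}\label{prop:fiber}
The analytic set
\[
\Sigma_b=\left\{\xi\in T^*_bB : H^*(M_b,E\otimes\CL_\xi)\neq0\right\}
\]
has dimension at most $n-a(b)$.
\end{prop}

\begin{proof}
Write $F=M_b$, and let $H$ be the anti-affine part of $G_b$. Choose a closed orbit $O=Hx\subset F$. It is an abelian variety.

The anti-affine part of the stabilizer $H_x$ acts trivially on $\CO_{F,y}/\mathfrak m_y^k$ for each of its fixed points $y$ and each $k$. Its fixed subscheme is therefore open, closed, and nonempty, so it equals $F$. Thus $H_x$ is affine. As $H$ surjects onto the abelian quotient of $G_b$, we get $\dim O\geq a(b)$.

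The restriction $\Pic^0(F)\to\Pic^0(O)$ is surjective. Indeed, if $A$ is ample on $F$, the line bundles $h^*A\otimes A^{-1}$ with $h\in H$ restrict to all of $\Pic^0(O)$.

Consider the algebraic group of automorphisms of the vector bundle $E|_F$ covering elements of $H$, and let $H_E$ be its anti-affine part. It surjects onto $H$, so we have a surjective homomorphism $f\colon H_E\to O$. Since regular functions on $H_E$ are constant, every line bundle on $O$ with trivial pull-back under $f$ comes from a character of $\ker f$. So there are only countably many such line bundles.

Now let $L\in\Pic^0(F)$ satisfy $H^*(F,E\otimes L)\neq0$. The group $H$ acts trivially on $H^1(F,\CO_F)$, hence on $\Pic^0(F)$. The lifts to $L$ of the elements of $H_E$ therefore form an extension of $H_E$ by $\mathbb G_m$. The anti-affine part of this extension surjects onto $H_E$. It acts trivially on $H^*(F,E\otimes L)$, whereas $\mathbb G_m$ acts by scalars, so it meets $\mathbb G_m$ trivially. Hence the extension splits, $H_E$ acts on $L$, and $f^*(L|_O)$ is trivial.

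We conclude that $\Sigma_b$ lies in countably many fibers of the surjective homomorphism $T^*_bB\to\Pic^0(O)$ obtained from \eqref{exp}.
\end{proof}

It remains to bound $a(b)$ from below. In both cases of Theorem~\ref{thm:GV}, we show:
\begin{equation}\label{strata}
\begin{gathered}
\text{$B$ is a finite union of locally closed analytic sets $Z$}\\
\text{such that $a(b)\geq\dim Z$ for all $b\in Z$.}
\end{gathered}
\end{equation}

\subsection{Homogeneous bundles}\label{sec:homog}
Assume (a). Here \eqref{strata} follows from the usual argument for Ng\^o's $\delta$-regularity; compare \cite{AF,dCKS}.

Let $r(b)$ be the minimal rank of $d\pi$ along $M_b$. The set $\{b:r(b)\leq j\}$ is the image of the locus where $d\pi$ has rank at most $j$. So it is closed analytic of dimension at most $j$. It suffices to prove $a(b)\geq r(b)$.

The Hamiltonian flows commute, and their Zariski closure is a connected commutative subgroup $G\subset G_b$. At a point $x\in M_b$, the Hamiltonian vector fields span a space whose dimension is the rank of $d\pi_x$. A closed $G$-orbit is therefore an abelian quotient of $G$ of dimension at least $r(b)$. The map from $G$ to the abelian quotient of $G_b$ has affine kernel, so $a(b)\geq r(b)$.

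\subsection{Non-projective manifolds}\label{sec:nonproj}
Assume (b). The idea is that a lack of automorphisms produces meromorphic functions on subvarieties of $M$, while Hodge theory limits their number.

The base $B$ is projective; see \cite{HM}. Let $\beta\in H^2(M,\BQ)$ be the pull-back of an ample class. It is nonzero and isotropic for the Beauville--Bogomolov--Fujiki form $q_M$.

\begin{lem}\label{lem:hodge}
Let $f\colon Y\to M$ be a holomorphic map from a compact K\"ahler manifold, and let $\gamma$ be a rational Hodge class on $Y$. If $(f^*\sigma)^r\gamma=0$ in $H^*(Y,\BC)$, then $(f^*\beta)^r\gamma=0$.
\end{lem}

\begin{proof}
Let $T=\NS(M)_\BQ^\perp$. It is a Hodge substructure of $H^2(M,\BQ)$, and it is the smallest rational subspace whose complexification contains $\sigma$. If some $\delta\in\NS(M)$ had $q_M(\delta,\beta)\neq0$, then $q_M(\delta+m\beta)>0$ for a suitable integer $m$, and $M$ would be projective by Huybrechts' criterion \cite{H}. Hence $\beta\in T\subset\beta^\perp$.

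On the real classes of $T/\BQ\beta$, the form $q_M$ is positive definite in type $(2,0)+(0,2)$ and negative definite in type $(1,1)$. So $T/\BQ\beta$ is polarizable, and its Hodge group is reductive. On the other hand, the Hodge group $G$ of $T$ is not reductive. Otherwise $\BQ\beta$ would have a complementary Hodge substructure, which would contain $\sigma$.

Since $G$ fixes $\beta$, the kernel of its action on $T/\BQ\beta$ is a nonzero rational subspace of $\Hom(T/\BQ\beta,\BQ\beta)$. Thus $G$ contains an element $x\mapsto x+\ell(x)\beta$ with $\ell$ rational and nonzero. The minimality of $T$ gives $\ell(\sigma)\neq0$.

The kernel of the map $\Sym^rT\to H^*(Y,\BQ)$, $x\mapsto f^*x\cdot\gamma$, is a Hodge substructure, so it is $G$-stable. Its complexification contains $\sigma^r$. It therefore contains $(\sigma+m\ell(\sigma)\beta)^r$ for all integers $m$, and hence $\beta^r$.
\end{proof}

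A subset of a complex space is \emph{constructible} if it is locally a finite Boolean combination of closed analytic sets. The closure of such a set is analytic, and the set contains a dense Zariski open subset of its closure.

\begin{lem}\label{lem:moduli}
There is a map $\mu\colon M\to\BP^l$ with constructible graph such that, for every $b\in B$, each fiber of $\mu|_{M_b}$ is an orbit of an algebraic group with identity component $G_b$.
\end{lem}

\begin{proof}
Choose an integral class $\eta=\omega'+c\sigma+\overline{c\sigma}$ with $\omega'$ K\"ahler. By Lemma~\ref{lem:exact}, $B$ is covered by finitely many open sets $B_\nu$ over which $\eta$ is represented by $\omega'$. Over $B_\nu$, the class $\eta$ is then the first Chern class of a relatively ample line bundle $L_\nu$. After refining the cover and replacing $\eta$ by a multiple, we may assume that $L_\nu$ embeds $\pi^{-1}(B_\nu)$ in $B_\nu\times\BP^d$ and that $E\otimes L_\nu$ is a quotient of a trivial bundle of rank $e$.

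A point $x\in\pi^{-1}(B_\nu)$ over $b$ now gives a subscheme $M_b\subset\BP^d$, a point on it, and a quotient $\CO(-1)^{e}\to E|_{M_b}$. This defines holomorphic maps $c_\nu\colon\pi^{-1}(B_\nu)\to Q$, where $Q$ is a scheme of finite type built from Hilbert and Quot schemes.

Call two points of $Q$ equivalent if there is an isomorphism of the subschemes which matches the marked points, the isomorphism classes of the bundles, and the numerical classes of $\CO(1)$. The Hilbert polynomial of the graph of such an isomorphism is determined by that of the subscheme. So the equivalence relation is algebraically constructible. By elimination of imaginaries in algebraically closed fields \cite[Section~3.2]{Mar}, the classes of a constructible equivalence relation are the fibers of a map $Q\to\BC^l\subset\BP^l$ with constructible graph.

The numerical class of $L_\nu|_{M_b}$ does not depend on $\nu$. Hence the compositions of this map with the $c_\nu$ glue to a map $\mu$. Its fibers in $M_b$ are the orbits of the group of automorphisms preserving $E|_{M_b}$ and this numerical class. That group is of finite type, with identity component $G_b$.
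\end{proof}

By Noetherian induction, \eqref{strata} follows from the next proposition.

\begin{prop}\label{prop:nonproj}
Let $Z\subset B$ be an irreducible subvariety of dimension $r$. Then $a(b)\geq r$ on a dense Zariski open subset of $Z$.
\end{prop}

\begin{proof}
Let $Y_0$ be an irreducible component of $\pi^{-1}(Z)$ dominating $Z$. Since its graph is constructible, $\mu$ agrees with a meromorphic map on a dense Zariski open subset of $Y_0$. Resolving the graph of this map, we obtain a compact K\"ahler manifold $Y$, a bimeromorphic morphism $f\colon Y\to Y_0$, and a holomorphic map $Y\to B\times\BP^l$. The latter agrees with $(\pi,\mu)\circ f$ on a dense Zariski open set $Y^\circ$. After shrinking $Y^\circ$, we may assume that $f$ embeds it as an open subset of $\pi^{-1}(Z)_{\mathrm{red}}$.

Let $g\colon Y\to S$ be the Stein factorization of $Y\to B\times\BP^l$. The variety $S$ is projective of some dimension $m$, and it surjects onto $Z$. Let $S^\circ$ be a smooth dense Zariski open subset over which $g$ is smooth and all fibers $Y_s$ meet $Y^\circ$. For $s\in S^\circ$ with image $b\in Z$, we claim that
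\begin{equation}\label{two}
a(b)\geq h^{1,0}(Y_s)\geq r.
\end{equation}
This proves the proposition.

For the first inequality, take $y\in Y_s\cap Y^\circ$ and put $x=f(y)$. By Lemma~\ref{lem:moduli}, $f$ identifies the germ of $Y_s$ at $y$ with the germ of the orbit $G_bx$ at $x$. So $f$ maps $Y_s$ bimeromorphically onto the closure of this orbit. In particular, $Y_s$ is projective, and there is a dominant rational map $G_b\dashrightarrow Y_s$. Its composition with the Albanese map of $Y_s$ is a morphism, and up to translation it is a surjective homomorphism. Hence $a(b)\geq h^{1,0}(Y_s)$.

For the second inequality, let $h$ be the pull-back to $Y$ of a Fubini--Study form on $S$. The class $(f^*\beta)^rh^{m-r}$ is a positive multiple of the class of $Y_s$, so it is nonzero. By Lemma~\ref{lem:hodge}, the form $(f^*\sigma)^r\wedge h^{m-r}$ is nonzero at some point $y$, which we may take over $S^\circ$. Since $h^{1,0}(Y_s)$ is constant on $S^\circ$, we may assume $s=g(y)$.

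By Lemma~\ref{lem:exact}, the holomorphic form $f^*\sigma|_{Y_s}$ is exact, hence zero. Contraction with $f^*\sigma$ therefore defines a linear map $T_sS\to H^0(Y_s,\Omega^1_{Y_s})$. So the induced pairing of $T_sS$ with $T_yY_s$ has some rank $e\leq h^{1,0}(Y_s)$. At $y$ we can write
\[
f^*\sigma=\sum_{j=1}^e\alpha_j\wedge\gamma_j+\sigma',
\]
where the $1$-forms $\alpha_j$ and the $2$-form $\sigma'$ come from $S$. Every term of $(f^*\sigma)^r\wedge h^{m-r}$ then has at least $(2r-e)+(m-r)$ factors which are $(1,0)$-forms from $S$. As this form is nonzero and $\dim S=m$, we get $e\geq r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GV}}
The map $p$ is proper and flat of relative dimension $n$. So $\Phi(E)$ is locally represented by a complex of vector bundles in degrees $[-n,0]$, and by base change its support meets $T^*_bB$ in $\Sigma_b$. Proposition~\ref{prop:fiber} and \eqref{strata} show that the support has codimension at least $n$ in $T^*B$.

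On a manifold, a complex of vector bundles of length $n$ which is exact outside codimension $n$ is a resolution of its last cohomology sheaf. That sheaf has projective dimension at most $n$, so it is Cohen--Macaulay of pure codimension $n$. \qed

\section{Deformation quantization}

We now quantize $\Phi(E)$ and deduce Theorem~\ref{thm:main}. The statements to be proven are local on $B$, so we fix coordinates. Then $T^*B=B\times\BC^n$ and $N=M\times\BC^n$.

\subsection{Modules over $\CW$}
All $\CW$-modules are right modules. A coherent $\CW[\hbar^{-1}]$-module is \emph{holonomic} if its support has dimension at most $n$; the support is then Lagrangian. We use the following results of \cite{KS}.

\begin{thm}[Kashiwara--Schapira]\label{thm:KS}\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item Let $\CC$ be a bounded complex of $\CW$-modules whose terms, as $\BC[[\hbar]]$-modules, have the form $\CF[[\hbar]]$ with $\CF$ a sheaf of $C^\infty$-modules. If $\CC/\hbar$ has $\CO$-coherent cohomology, then $\CC$ has $\CW$-coherent cohomology.
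\item If $\CM'$ and $\CM$ are holonomic, then $R\mathcal Hom_{\CW[\hbar^{-1}]}(\CM',\CM)[n]$ is a perverse sheaf of $K$-vector spaces.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem~1.6.4]{KS}, since such a complex is cohomologically complete by \cite[Section~1.5]{KS}. Part (2) is \cite[Theorem~7.2.3]{KS}. We also use Nakayama's lemma: a coherent $\CW$-module $\CM$ with $\CM=\hbar\CM$ is zero.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
Consider
\[
\CC(E)=\left(p_*\CA^{0,\bullet}_N(E)[[\hbar]],\ \dbar+\theta+\hbar\partial_\kappa\right),
\]
where $\dbar$ is taken on $N$ and $\partial_\kappa$ differentiates only along $M$. For $\zeta\neq0$ and $\varphi=\sum_j\xi_j\,\pi^*t_j$, we have
\[
e^{-\varphi/\zeta}\,(\dbar+\zeta\partial_\kappa)\,e^{\varphi/\zeta}=\dbar+\theta+\zeta\partial_\kappa.
\]
The right-hand side thus has square zero for all $\zeta\neq0$, so $\CC(E)$ is a complex.

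In \eqref{star}, the left factor is differentiated only in $\xi$. The same formula therefore defines a right action of $\CW$ on the terms of $\CC(E)$. This action commutes with $\dbar$. For a $(1,0)$-vector field $e$ on $M$, the Leibniz rule gives
\[
\hbar\nabla_e(u\star v)-(\hbar\nabla_eu)\star v
=\hbar\sum_je(\pi^*t_j)\;u\star\partial_{t_j}v
=(\tau(e)u)\star v-\tau(e)(u\star v).
\]
So the action commutes with $\hbar\nabla_e+\tau(e)$. Since
\[
\theta+\hbar\partial_\kappa=\sum_j\iota(e^j)\wedge\left(\hbar\nabla_{e_j}+\tau(e_j)\right),
\]
we see that $\CC(E)$ is a complex of $\CW$-modules.

We have $\CC(E)/\hbar\simeq\Phi(E)[-n]$, and by Theorem~\ref{thm:GV} this is a coherent sheaf placed in degree $n$. By Theorem~\ref{thm:KS}(1), the modules $\CH^q(\CC(E))$ are coherent. For $q\neq n$, multiplication by $\hbar$ on $\CH^q(\CC(E))$ is surjective, so this module vanishes. With $\CM(E)=\CH^n(\CC(E))$, we obtain an exact sequence
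\[
0\longrightarrow\CM(E)\xrightarrow{\ \hbar\ }\CM(E)\longrightarrow\Phi(E)\longrightarrow0.
\]
In particular, $\CM(E)$ has the same support as $\Phi(E)$, and $\CM(E)[\hbar^{-1}]$ is holonomic.

Next, note that $u\star\xi_j=\xi_ju$. Restricting forms to $\{\xi=0\}$ therefore defines a morphism from the Koszul complex of $\xi_1,\dots,\xi_n$ on $\CC(E)$ to $\CR(E)[-n]$. Modulo $\hbar$ it is a quasi-isomorphism, because the Koszul complex on $E\otimes\CL$ resolves its restriction $E$ to $M\subset N$. All sheaves involved are fine. So the sections of the cone over any open set form a complex of complete, torsion-free $\BC[[\hbar]]$-modules which is exact modulo $\hbar$, and hence exact. We obtain
\begin{equation}\label{DRM}
\DR(\CM(E))\simeq\CR(E).
\end{equation}
Reducing modulo $\hbar$ and inverting $\hbar$ give the two isomorphisms in the theorem.

Finally, the module $\CM'=\CW[\hbar^{-1}]/\sum_j\xi_j\star\CW[\hbar^{-1}]$ is supported on the zero section, so it is holonomic. Its Koszul resolution gives
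\[
P(E)\simeq R\mathcal Hom_{\CW[\hbar^{-1}]}\left(\CM',\CM(E)[\hbar^{-1}]\right)[n].
\]
This is perverse by Theorem~\ref{thm:KS}(2). \qed

\subsection{The projective case}
The non-projectivity in condition (b) is necessary.

\begin{prop}\label{prop:sharp}
Let $M$ be compact irreducible and projective. For a suitable hyper-K\"ahler metric, there is a hyperholomorphic line bundle $L$ such that $P(L)$ is not constructible.
\end{prop}

\begin{proof}
Let $A$ be an ample class, so that $q_M(A,\beta)>0$. Take $L$ with $c_1(L)=A-m\beta$ and $m$ so large that $q_M(c_1(L),A)<0$. Then $c_1(L)$ is orthogonal to the K\"ahler class $A+s\beta$ for some $s>0$. It remains Hodge along the twistor family of this class, so $L$ is hyperholomorphic for the corresponding metric.

The bundle $L$ is $\pi$-ample and $M$ has trivial canonical bundle. By relative Kodaira vanishing, $R\pi_*L$ is a nonzero vector bundle in degree $0$. Over a Stein open set, every section of $\pi_*L$ therefore lifts, order by order, to a cocycle of $\CR(L)$. Linearly independent germs lift to $K$-linearly independent germs. Hence the stalks of $\CH^{-n}(P(L))$ are infinite-dimensional.
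\end{proof}

\section{Tensor bundles}

In this section we prove Theorem~\ref{thm:tensor}. We first treat exterior powers, and then pass to arbitrary Schur functors using the wedge product. Write $\CM^k=\CM(\Omega^k_M)$ and $\Phi^k=\Phi(\Omega^k_M)$.

\subsection{Comparison with Hodge modules}
We keep the coordinates on $B$; modulo $\hbar$, the constructions below do not depend on them. On $\bigoplus_k\CC(\Omega^k_M)$, consider the $\CW$-linear operator
\[
D=\hbar\partial+\tau=\sum_je^j\wedge\left(\hbar\nabla_{e_j}+\tau(e_j)\right).
\]
Let $\CT$ be this direct sum, graded by total form degree, with the differential $\dbar+D$. The parallel algebra automorphism $\exp(\iota)$ sends $e^j$ to $e^j+\iota(e^j)$ and fixes $(0,1)$-forms. Therefore
\begin{equation}\label{conj}
\exp(\iota)\,(\dbar+D)\,\exp(-\iota)=(\dbar+\theta+\hbar\partial_\kappa)+D.
\end{equation}
It follows that $D$ induces a complex $(\CM^\bullet,D)$, with reduction $(\Phi^\bullet,\tau)$, and that
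\begin{equation}\label{coh}
\CH^k(\CM^\bullet)\simeq\CH^{n+k}(\CT),\qquad\CH^k(\Phi^\bullet)\simeq\CH^{n+k}(\CT/\hbar).
\end{equation}

The polynomial version of $\CT$ is
\[
\CT_0=\left(\pi_*\CA^\bullet_M[\xi,\hbar],\ \dbar+\hbar\partial+\tau\right).
\]
With $\xi_j=\hbar\partial_{t_j}$, this is the Rees complex of the filtered direct image of the right $\mathcal D$-module $\Omega^{2n}_M$. We use two facts from Saito's theory \cite{Sa}; for K\"ahler classes, see \cite{Mo} and the introduction of \cite{Sch}.
\begin{enumerate}[label=(\roman*)]
\item The direct image is strict: $\CH^{n+k}(\CT_0)$ is the Rees module of $\Omega^n_B\otimes\CP_{k-n}$. In particular, it has no $\hbar$-torsion, and it surjects onto $\CH^{n+k}(\CT_0/\hbar)=\Omega^n_B\otimes\gr^F\CP_{k-n}$.
\item For $k\leq n$, the form $\omega^{n-k}$ induces an isomorphism $\gr^F\CP_{k-n}\simeq\gr^F\CP_{n-k}$.
\end{enumerate}
By Lemma~\ref{lem:exact}, the forms $\sigma$ and $\bar\sigma$ induce the zero map $\CP_i\to\CP_{i+2}$. By (i), they also act as zero on the Rees modules and on the graded modules.

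Let $\CS_k$ be the coherent sheaf on $T^*B$ associated with $\Omega^n_B\otimes\gr^F\CP_{k-n}$. Flat base change and \eqref{coh} give $\CH^k(\Phi^\bullet)\simeq\CS_k$. By \eqref{iota} and \eqref{conj}, the action of $\sigma$ on $\Phi^\bullet$ corresponds to the action on $\CT/\hbar$ of
\[
\exp(-\iota)\sigma=\sigma-\omega+c\bar\sigma,\qquad c\in\BC.
\]
It thus induces $-\omega$ on the sheaves $\CS_k$, and (ii) yields
\begin{equation}\label{HL}
\sigma^{n-k}\colon\CH^k(\Phi^\bullet)\xrightarrow{\ \simeq\ }\CH^{2n-k}(\Phi^\bullet).
\end{equation}

\begin{prop}\label{prop:zero}
The differentials of $\Phi^\bullet$ and of $\CM^\bullet$ vanish near the zero section.
\end{prop}

\begin{proof}
We work with stalks at a point of the zero section, with maximal ideal $\mathfrak m$. Since $\tau=\sum_j\xi_j\,\pi^*dt_j$, we have $\tau\Phi^\bullet\subset\mathfrak m\Phi^\bullet$.

Let $0\leq k<n$. Suppose by induction that the differentials into $\Phi^k$ and out of $\Phi^{2n-k}$ vanish. Then \eqref{HL} factors as
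\[
\CH^k(\Phi^\bullet)\hookrightarrow\Phi^k\xrightarrow{\ \sigma^{n-k}\ }\Phi^{2n-k}\twoheadrightarrow\CH^{2n-k}(\Phi^\bullet).
\]
So the kernel $\tau\Phi^{2n-k-1}$ of the last map is a direct summand of $\Phi^{2n-k}$. It lies in $\mathfrak m\Phi^{2n-k}$, so it is zero by Nakayama's lemma, and the last map is bijective. The middle map is bijective because $\sigma$ is symplectic. Hence so is the first. This shows that the differentials out of $\Phi^k$ and into $\Phi^{2n-k}$ vanish, which completes the induction.

We now have $\CM^k/\hbar=\Phi^k\simeq\CS_k$. By (i), this sheaf is generated by classes which lift to cocycles of $\CT_0$, hence to cocycles of $\CT$. By \eqref{coh}, they lift to $\ker(D\colon\CM^k\to\CM^{k+1})$. This kernel therefore surjects onto $\CM^k/\hbar$, and it equals $\CM^k$ by Nakayama's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tensor}}
We start with (2). Proposition~\ref{prop:zero} gives $\Phi^k\simeq\CS_k$ near the zero section. Under \eqref{DRM}, the map $D$ induces the morphism of perverse sheaves
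\begin{equation}\label{d1}
\hbar\partial\colon P(\Omega^k_M)\longrightarrow P(\Omega^{k+1}_M).
\end{equation}
By Proposition~\ref{prop:zero} it is locally zero, and hence it is zero.

Consider the total complex
\[
\left(\pi_*\CA^\bullet_M[[\hbar]]\otimes K,\ \dbar+\hbar\partial_\kappa+\hbar\partial\right).
\]
Let $\rho$ be multiplication by $\hbar^{-k}$ on forms of type $(k,q)$. By \eqref{conj} at $\xi=0$, the algebra automorphism $\rho\circ\exp(-\iota)$ turns this differential into $d$. So the total complex represents $R\pi_*K$. Its filtration by holomorphic degree has graded pieces $P(\Omega^k_M)[-n-k]$. Since \eqref{d1} vanishes, the spectral sequence of perverse cohomology gives
\begin{equation}\label{ident}
P(\Omega^k_M)\simeq{}^{\mathfrak p}\CH^{n+k}(R\pi_*K)=P_{k-n}\otimes K.
\end{equation}

We turn to (1). Perversity follows from Theorem~\ref{thm:main}, so it remains to work over $U$. The sections of $\CH^{-n}(P(\Omega^k_M))$ are the Laurent series $\alpha$ of $(k,0)$-forms killed by $\dbar+\hbar\partial_\kappa$. They are $\partial$-closed, since \eqref{d1} vanishes. The isomorphism
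\[
\CH^{-n}(P(\Omega^k_M))|_U\simeq R^k\pi_*K|_U=\wedge^kV_K
\]
given by \eqref{ident} sends $\alpha$ to the class of $\rho\exp(-\iota)\alpha$. It is therefore compatible with wedge products.

Let $\alpha_1,\dots,\alpha_{2n}$ correspond to a local basis of $V_K$. Their product is a nonzero section of the rank one local system $\CH^{-n}(P(\Omega^{2n}_M))|_U$, which is spanned by the parallel form $\sigma^n$. So
\[
\alpha_1\wedge\dots\wedge\alpha_{2n}\in K^\times\cdot\sigma^n.
\]
By Cramer's rule, the $\alpha_j$ form a frame of $\CA^{1,0}_M[[\hbar]]$ after inverting $\hbar$. As they are killed by $\dbar+\hbar\partial_\kappa$, the Leibniz rule shows that the natural map
\[
S_\lambda V_K\otimes_KP(\CO_M)|_U\longrightarrow P(S_\lambda\Omega^1_M)|_U
\]
is an isomorphism of complexes. Finally, $P(\CO_M)|_U\simeq K_U[n]$ by \eqref{ident}. \qed

\begin{rmk}\label{rmk:symmetry}
The derived restriction of $\Phi^k\simeq\CS_k$ to the zero section is \eqref{summed}. We explain how \eqref{summed} gives back Theorem~\ref{thm:Schnell}, using Schnell's description of the symmetry as a product of Lefschetz reflections \cite{Sch}.

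Put $G_{i,k}=\CG_{n+i,n+k}$, and let $g_{i,k}$ be the total dimension of its derived fiber at a point of $B$. For $k>0$, the form $\sigma^k$ induces an isomorphism $\bigoplus_iG_{i,-k}\simeq\bigoplus_iG_{i,k}[2k]$. By Lemma~\ref{lem:exact}, it raises $i$ by at most $k$. Hence
\[
\sum_i(2i-k)g_{i,k}\leq\sum_i(2i+k)g_{i,-k},
\]
with equality if and only if all the components $G_{i,-k}\to G_{i+k,k}[2k]$ are isomorphisms at the point. Multiplying by $k$ and summing gives $\sum_{i,k}k(2i-k)g_{i,k}\leq0$.

The relative hard Lefschetz isomorphisms $G_{-i,k}\simeq G_{i,i+k}[2i]$ give $\sum i(2k-i)g_{i,k}=0$, and \eqref{summed} gives $\sum i^2g_{i,k}=\sum k^2g_{i,k}$. So all the inequalities are equalities, at every point. Composing the two kinds of isomorphisms, we get
\[
G_{i,k}\simeq G_{-i,k-i}[-2i]\simeq G_{-k,i-k}[-2k]\simeq G_{k,i}.
\]
\end{rmk}

\section{Global cohomology}

In this section $M$ is compact.

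\subsection{Proof of Theorem~\ref{thm:global}}
The terms of $\CR(E)$ are fine sheaves, and cohomology on the compact space $B$ commutes with inverting $\hbar$. Hence
\[
H^{q-n}(B,P(E))=H^q\left(A^{0,\bullet}(M,E)[[\hbar]],\ \dbar+\hbar\partial_\kappa\right)\otimes_{\BC[[\hbar]]}K.
\]
By a theorem of Verbitsky, the Laplacians of $\dbar$ and $\partial_\kappa$ on $A^{0,\bullet}(M,E)$ are proportional. This is the complex conjugate of \cite[Theorem~4.1]{V}, applied to $E\oplus E^\vee$. So the space $\mathbf H^\bullet$ of $\dbar$-harmonic forms is killed by $\partial_\kappa$, and
\[
\left(\mathbf H^\bullet[[\hbar]],0\right)\hookrightarrow\left(A^{0,\bullet}(M,E)[[\hbar]],\ \dbar+\hbar\partial_\kappa\right)
\]
is a morphism of complexes of complete, torsion-free $\BC[[\hbar]]$-modules. It is a quasi-isomorphism modulo $\hbar$, hence a quasi-isomorphism. The statement on Schur functors follows from Theorem~\ref{thm:tensor}. \qed

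\subsection{An example}\label{sec:example}
Let $M$ be the Kummer surface of a product $C_1\times C_2$ of elliptic curves, with its elliptic fibration over $B=C_1/\pm1=\BP^1$. The monodromy of $V$ is $\pm1$, so $\Sym^2V$ is trivial of rank $3$. Every semisimple perverse extension $Q$ of $\Sym^2V[1]$ thus has three constant summands, and $h^{-1}(B,Q)\geq3$.

On the other hand, $H^0(M,\Sym^2\Omega^1_M)=0$ by the Bochner principle, since the holonomy is $\mathrm{SU}(2)$. So the identity of Theorem~\ref{thm:global} fails for every semisimple extension, and in particular for the intersection complex. It also follows that $P(\Sym^2\Omega^1_M)$ is not semisimple, so it does not come from a polarizable pure Hodge module.

\begin{rmk}
Two questions remain open here. First, for general $\lambda$ the lattice $\CM(S_\lambda\Omega^1_M)$ takes the place of the Hodge filtration, but we do not construct a grading on it. So we extend \eqref{PH} and \eqref{summed}, and we do not define individual complexes $\CG_{i,k}$ beyond exterior powers. Second, the K\"ahler class in Proposition~\ref{prop:sharp} is special. For projective $M$ and a very general K\"ahler class, we do not know whether $P(E)$ is perverse for every hyperholomorphic bundle $E$.
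\end{rmk}

\end{document}
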